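\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\title{Unstable line configurations and Terao's conjecture\\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $r$ be the least degree of a nontrivial derivation tangent to a
configuration of $d$ lines in $\PP^2$. When $2r<d$, this number gives the
generic splitting type of the logarithmic bundle. We show that in any fixed
characteristic the intersection lattice determines $r$ once
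$d\ge\max\{10r,2r^{4/3}\}$. This proves Terao's conjecture in that range over
every field. In characteristic zero a linear bound suffices. We show that in
each positive characteristic no exponent below $5/4$ does: there are
irreducible families with constant lattice, and $d$ of order $r^{5/4}$, along
which the generic splitting type jumps. One family can carry arbitrarily many
splitting types, all with $r/d$ arbitrarily small.
\end{abstract}

\section{Introduction}

Terao's conjecture says that, over a fixed field, the freeness of an
arrangement $\A$ can be read from its intersection lattice. For line
configurations, Schenck \cite{sch} approached it through the stability of the
rank two bundle $\D$ of derivations tangent to $\A$. From this point of view
the natural statement to prove is that the lattice determines how unstable
$\D$ is, or equivalently how $\D$ splits on a general line. Over $\mathbb C$
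this was asked in \cite{chmn} and conjectured in \cite{ads,dp}. It implies
Terao's conjecture for lines.

Anghel and Stan \cite{as} proved the statement for at most twenty complex
lines, and Anghel, Anghel and Stan \cite{aas} disproved it for twenty-one.
Their construction works at the boundary of stability: one bundle in each of
their basic pairs is stable. Far from that boundary the statement is true over
$\mathbb C$, because a vector field of degree $r$ with more than $3r$
invariant lines comes from a pencil \cite{agl,per}. In positive characteristic
this bound fails, and very unstable configurations are plentiful. Terao's
conjecture itself is false over $\F_{121}$, by an example of Tsujie \cite{tsu}
with exponents $(1,13,13)$.

This paper determines, up to the value of an exponent, how unstable $\D$ must
be in characteristic $p$ before the lattice controls it. Write $r(\A)$ for the
least degree of a derivation which is tangent to $\A$ and is not a multiple of
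the Euler derivation.

\begin{thm}\label{thm:pos}
Let $\A$ and $\B$ be arrangements of $d$ lines with isomorphic intersection
lattices, over fields of the same characteristic. If
$$d\ \ge\ \max\{\,10\,r(\A),\ 2\,r(\A)^{4/3}\,\},$$
then $r(\B)=r(\A)$, and the two bundles have the same generic splitting type.
\end{thm}

\begin{thm}\label{thm:neg}
Let $k$ be algebraically closed of characteristic $p>0$, and let $s\ge2$.
Suppose that the positive integers $r,d$ satisfy
$$2r\ <\ d\ \le\ \frac{r^{1+1/(2s)}}{4p^{2s+1}}.$$
Then there is an irreducible family of arrangements of $d$ lines in $\PP^2_k$,
with constant intersection lattice, whose general member has $r(\A)=r$ and
whose members have at least $s$ different generic splitting types.
\end{thm}

Take $s=2$. In each positive characteristic, the splitting type is
combinatorial for $r\le c\,d^{3/4}$. It fails to be so for \emph{every} pair
$(d,r)$ with $C\,d^{4/5}\le r<d/2$, where $C$ depends only on $p$. We do not
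close the gap between the two exponents, and we do not settle Terao's
conjecture over $\mathbb C$.

Section 2 collects the facts about $\D$ that we need, with proofs valid in all
characteristics. In \S3 we prove Theorem~\ref{thm:pos}, by playing a
congruence from the Gauss map of a vector field against a bound on $c_2(\D)$.
The families are built in \S4, where $r(\A)$ turns out to be computed by a
shortest path in a circulant graph. Freeness is treated in \S5.

\section{Derivations and elementary modifications}

None of our invariants changes under field extension, so we take $k$
algebraically closed. Let $R=k[x,y,z]$, and let $\A$ consist of $d\ge1$ lines
$H=\{\alpha_H=0\}$. An \emph{intersection point} is a point $P$ on $m_P\ge2$
lines of $\A$, and $n_H$ is the number of intersection points on $H$. Put
$$D(\A)=\{\theta\in\operatorname{Der}_k(R)\mid
\theta(\alpha_H)\in(\alpha_H)\mbox{ for all }H\in\A\},$$
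graded by the degree of the coefficients. Let $\theta_E$ be the Euler
derivation. For any $H\in\A$, the derivations killing $\alpha_H$ form a
complement to $R\theta_E$ in $D(\A)$. Hence $D_0=D(\A)/R\theta_E$ is
reflexive. Its sheaf $\D$ is a rank two bundle, and $r(\A)$ is the least $r$
with $H^0(\D(r))\ne0$. The arrangement is \emph{free} with exponents $(1,a,b)$
iff $\D\simeq\OO(-a)\oplus\OO(-b)$.

From now on derivations are taken modulo $R\theta_E$. A derivation of degree
$r$ is then a section of $T_{\PP^2}(r-1)$, and $\D(1)$ is the sheaf of vector
fields tangent to $\A$.

\begin{defn}
A homogeneous derivation $\theta$ is \emph{primitive} if this section has
finitely many zeros. Equivalently, the $2\times2$ minors of the coefficient
matrix of $\theta_E,\theta$ have no common factor. A line $\{\alpha=0\}$ is
\emph{invariant} if $\theta(\alpha)\in(\alpha)$.
\end{defn}

Every nonzero homogeneous derivation is a form times a primitive one. The next
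lemma is proved in \cite{sch} in characteristic zero.

\begin{lem}\label{lem:mod}
Let $d\ge2$ and $H\in\A$, and let $\D'$ be the bundle of $\A\setminus\{H\}$.
Restriction to $H$ gives an exact sequence
$$0\longrightarrow\D'(-1)\stackrel{\alpha_H}{\longrightarrow}\D
\longrightarrow\OO_H(1-n_H)\longrightarrow0.$$
Consequently $c_1(\D)=1-d$ and $c_2(\D)=\sum_P(m_P-1)-(d-1)$. If a derivation
of degree $r$ in $D(\A)$ does not vanish along $H$, then $n_H\le r+1$.
\end{lem}
\begin{proof}
A local vector field tangent to $\A$ vanishes at the intersection points, so
it restricts to a section of $T_H(-\sum P)\simeq\OO_H(2-n_H)$. At an
intersection point this sheaf is generated by the radial field centered there,
and elsewhere by a constant field parallel to $H$. The kernel consists of the
fields divisible by $\alpha_H$. This gives the sequence and the last
assertion. It also gives $c_1(\D)=c_1(\D')-1$ and $c_2(\D)=c_2(\D')+n_H-1$.
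Now induct, starting from $\D=\OO^2$ for a single line.
\end{proof}

\begin{lem}\label{lem:chern}
Let $r=r(\A)$ and $c_2=c_2(\D)$.
\begin{enumerate}
\item $r(d-1-r)\le c_2$, with equality iff $\A$ is free.
\item If $4c_2\le(d-1)^2$, then $2r<d$.
\item If $2r<d$, then $\D|_L\simeq\OO_L(-r)\oplus\OO_L(r+1-d)$ for a general
line $L$.
\end{enumerate}
\end{lem}
\begin{proof}
A section of least degree has a finite zero scheme $Z$, of length
$c_2(\D(r))=c_2-r(d-1-r)$. It gives an exact sequence
$$0\longrightarrow\OO(-r)\longrightarrow\D\longrightarrow
\mathcal I_Z(r+1-d)\longrightarrow0.$$
This splits if $Z$ is empty, which proves (1). If $2r<d$, it splits on every
line missing $Z$, which proves (3).

For (2), let $E=\D(\lfloor(d-1)/2\rfloor)$. Then $c_1(E)\in\{0,-1\}$ and
$c_2(E)\le0$, so $\chi(E)\ge1$ by Riemann--Roch. By Serre duality
$h^2(E)=h^0(E(-c_1(E)-3))\le h^0(E)$. Hence $h^0(E)>0$.
\end{proof}

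We need three more standard facts. The third is a case of
\cite[Proposition~4.41]{ot}.

\begin{lem}\label{lem:std}
\mbox{}
\begin{enumerate}
\item If $\theta\in D(\A)$ is primitive of degree $r$ and $2r<d$, then
$r(\A)=r$.
\item If a line $L\notin\A$ meets $\A$ in $d$ distinct points and
$d>r(\A)+1$, then $r(\A\cup\{L\})=r(\A)+1$.
\item If $H\in\A$ is not invariant under the homogeneous derivation
$\eta\in D(\A\setminus\{H\})$, then $\deg\eta\ge d-1-n_H$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\eta\in D(\A)$ have degree less than $r$. The form
$\det(\theta_E,\theta,\eta)$ is divisible by every $\alpha_H$ and has degree
at most $2r$, so it is zero. Thus $\eta=g\theta$, where $g$ is a section of
$\OO(\deg\eta-r)$ which is regular off a finite set. This forces $g=0$.

(2) Multiplication by $\alpha_L$ gives one inequality. By Lemma~\ref{lem:mod},
a derivation of degree at most $r(\A)$ tangent to $\A\cup\{L\}$ is $\alpha_L$
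times an element of $D(\A)$. It is therefore zero.

(3) Let $P$ be an intersection point on $H$. Choose coordinates with
$H=\{y=0\}$ and $P=(0:0:1)$. The form $x\eta(y)-y\eta(x)$ vanishes on the
other $m_P-1$ lines through $P$. So the nonzero binary form
$\eta(\alpha_H)|_H$ vanishes at $P$ to order at least $m_P-2$. These numbers
add up to $d-1-n_H$.
\end{proof}

\section{The Gauss map and invariant lines}

In characteristic zero, the invariant lines of a vector field lie in its
inflection curve, which has degree $3r$ \cite{agl,per}. In characteristic $p$
the equation of that curve may vanish identically. It is then replaced by a
higher order of contact, and this order divides $r$. The argument is modeled
on the generic order of contact theorem for curves \cite{hk}. The conclusion
is akin to Sz\H{o}nyi's congruence for small blocking sets \cite{szo}.

\begin{prop}\label{prop:gauss}
Let $\theta$ be primitive of degree $r\ge1$. There is a divisor $q$ of $r$
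such that the number of invariant lines of $\theta$ is at most
$$q(r-1)+2r+1\ \le\ (q+2)\,r.$$
Here $q=1$ in characteristic zero, and $q$ is a power of $p$ in characteristic
$p$.
\end{prop}
\begin{proof}
View $\theta$ as a polynomial map $k^3\to k^3$. In the flag variety of pairs
$(P,L)$ with $P\in L$, let $Y$ be the divisor $\alpha_L(\theta(P))=0$. If $P$
is not a zero of the vector field, this equation is a nonzero linear condition
on the pencil of lines through $P$. So away from the zeros, $Y$ is the graph
of the Gauss map, which sends $P$ to the line spanned by $P$ and $\theta(P)$.
The part of $Y$ over the zeros has dimension at most one. As $Y$ is a divisor
in a smooth threefold, it follows that $Y$ is an integral surface.

The fiber of $Y$ over a line $L$ is the zero scheme of the binary form
$\alpha_L(\theta)|_L$, of degree $r\ge1$. Hence $Y$ maps onto the dual plane,
and the map is generically finite of degree $r$. Let $q$ be its inseparable
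degree. Then $q$ divides $r$, and each point of the geometric generic fiber
has length $q$. This says that for the generic point $P=(x,y,z)$, the
polynomial
$$N(\tau)=\det\bigl(P,\ \theta(P),\ \theta(P+\tau\,\theta(P))\bigr)
\in R[\tau]$$
vanishes to order exactly $q$ at $\tau=0$. The coefficient $N_q$ of $\tau^q$
is therefore a nonzero form, of degree $1+r+(r-q)+qr$.

If $P$ lies on an invariant line, then all three vectors in the determinant
lie in the corresponding plane of $k^3$. So every invariant line is a
component of $\{N_q=0\}$.
\end{proof}

The second ingredient is a variance count, of the kind used for blocking sets
in \cite{bt}.

\begin{prop}\label{prop:c2}
Let $1\le r<d$, and suppose that $n_H\le r+1$ for all $H\in\A$. Then
$$c_2(\D)\le\frac{r(d-1)^2}{d+r}\qquad\mbox{and}\qquad
c_2(\D)-r(d-1-r)<\frac{r^3}{d}.$$
\end{prop}
\begin{proof}
Let $f$ be the number of intersection points, and put
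$S=\sum_Pm_P=\sum_Hn_H$ and $M=d(d-1)$. Counting pairs of lines gives
$\sum m_P^2=M+S$, so $f\ge S^2/(M+S)$ by Cauchy--Schwarz. Since $S\le d(r+1)$,
$$\sum_P(m_P-1)=S-f\le\frac{MS}{M+S}\le\frac{d(d-1)(r+1)}{d+r}.$$
Subtracting $d-1$ gives the first bound. Subtracting $r(d-1-r)$ from that
bound leaves $r(r^2+r+1-d)/(d+r)$, which is less than $r^3/d$.
\end{proof}

\begin{exm}
The Frobenius derivation $x^q\partial_x+y^q\partial_y+z^q\partial_z$ is
primitive, and its invariant lines are the $q^2+q+1$ lines defined over
$\F_q$. For this arrangement $c_2(\D)=q^3$. The first bound in each
proposition is attained.
\end{exm}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Put $\rho=r(\A)$. It is enough to prove $r(\B)\le\rho$. For then $\B$ also
satisfies the hypothesis, and we may exchange $\A$ and $\B$. The assertion on
splitting types follows from Lemma~\ref{lem:chern}(3).

Write a nonzero derivation of degree $\rho$ in $D(\A)$ as $g\theta$, with
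$\theta$ primitive of degree $r$. Let $\A_0\subseteq\A$ consist of the lines
invariant under $\theta$, let $\B_0$ be the corresponding part of $\B$, and
put $d_0=|\A_0|$. The equations of the other lines of $\A$ divide $g$, so
$d-d_0\le\rho-r$. We will show that $r(\B_0)\le r$. Multiplying by the
equations of the lines in $\B\setminus\B_0$ then gives $r(\B)\le\rho$.

If $r=0$, the lines of $\A_0$ are concurrent. So are those of $\B_0$, and
$r(\B_0)=0$. Assume now that $r\ge1$, and that $t=r(\B_0)$ is greater than
$r$. Since $d_0\ge9d/10$, we have
\begin{equation}\label{eq:size}
d_0\ge9r\qquad\mbox{and}\qquad d_0\ge\tfrac95\,r^{4/3}.
\end{equation}
By Lemma~\ref{lem:mod}, $\A_0$ and $\B_0$ have the same second Chern class
$c_2$, and in both arrangements each line has at most $r+1$ intersection
points. Proposition~\ref{prop:c2} gives $c_2<r(d_0-1)\le(d_0-1)^2/4$. By
Lemma~\ref{lem:chern} we get $2t<d_0$, and then
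$$\tfrac12\,t\,(d_0-1)\le t(d_0-1-t)\le c_2<r(d_0-1).$$
Thus $t<2r$.

Let $\eta\in D(\B_0)$ be nonzero of degree $t$. We claim that $\eta$ is
primitive. Otherwise $\eta=u\eta_1$ for an irreducible form $u$. Since
$\eta_1\notin D(\B_0)$, the form $u$ defines a line $H\in\B_0$, and $H$ is the
only line of $\B_0$ not invariant under $\eta_1$. Lemma~\ref{lem:std}(3) gives
$t-1\ge d_0-r-2$. This contradicts $t<2r$ and \eqref{eq:size}.

Apply Proposition~\ref{prop:gauss} to $\theta$ and to $\eta$. We obtain
divisors $q$ of $r$ and $q'$ of $t$ with
$$\min\{q,q'\}\ \ge\ \frac{d_0}{2r}-2\ \ge\ \frac{5d_0}{18r}\ >\ 1.$$
In characteristic zero this is already absurd. In characteristic $p$ both $q$
and $q'$ are powers of $p$, so the smaller one divides $t-r$. Also
$d_0-1-r-t\ge d_0-3r\ge2d_0/3$. Using Lemma~\ref{lem:chern}(1) and
Proposition~\ref{prop:c2}, we find
\begin{align*}
\frac{5d_0^2}{27r}\ \le\ (t-r)(d_0-1-r-t)
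&=t(d_0-1-t)-r(d_0-1-r)\\
&\le c_2-r(d_0-1-r)\ <\ \frac{r^3}{d_0}.
\end{align*}
Hence $d_0^3<5.4\,r^4$. But \eqref{eq:size} gives $d_0^3\ge5.832\,r^4$.
\end{proof}

\section{Linear sets and jumping splitting types}

In this section $k$ has characteristic $p>0$. Our configurations are dual to
$\F_q$-linear sets in the sense of finite geometry; see \cite{lun,szi}. Fix a
power $q>1$ of $p$ and an integer $h\ge3$. Let $F=\F_{q^h}$ and $V=F^2$, so
that $V$ has dimension $n=2h$ over $\F_q$. For pairs $u=(u_1,u_2)$ and
$v=(v_1,v_2)$ write
$$u\cdot v=u_1v_1+u_2v_2,\qquad[u,v]=u_1v_2-u_2v_1,\qquad
u^{(j)}=(u_1^{q^j},u_2^{q^j}).$$
Put $\xi=(x,y)$. Given $\phi=(\phi_1,\ldots,\phi_{h-1})\in(k^2)^{h-1}$ and
$v\in V$, define
$$\phi(v)=\sum_{j=1}^{h-1}\phi_j\cdot v^{(j)},\qquad
\ell_v=\xi\cdot v+\phi(v)\,z.$$
The map $v\mapsto\ell_v$ is $\F_q$-linear. So for $v\ne0$ the line
$H_v=\{\ell_v=0\}$ depends only on $\F_qv$. Let $\A_\phi$ be the set of these
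lines.

\begin{lem}\label{lem:lattice}
Let $\Omega$ be the set of those $\phi$ with the following two properties.
\begin{enumerate}
\item Different subspaces $\F_qv$ give different lines.
\item Three of the lines are concurrent iff their vectors are linearly
dependent over $\F_q$ or lie in one subspace $Fv$.
\end{enumerate}
Then $\Omega$ is open. For any $\phi_2,\ldots,\phi_{h-1}$, we have
$\phi\in\Omega$ for all $\phi_1$ outside finitely many affine lines in $k^2$.
\end{lem}
\begin{proof}
The ``if'' part of (2) always holds, because the lines $H_{\lambda v}$ with
$\lambda\in F^*$ meet at a point of $\{z=0\}$. Each remaining condition says
that a certain linear function of $\phi$ is nonzero. We check that each of
these functions involves $\phi_1$.

For (1) we need only consider $v$ and $\lambda v$ with
$\lambda\in F\setminus\F_q$. The function is $\phi(\lambda v)-\lambda\phi(v)$,
and its $\phi_1$-part is $(\lambda^q-\lambda)\,\phi_1\cdot v^{(1)}$.

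For (2), let $v_1,v_2,v_3\in V$ be independent over $\F_q$ and span $V$ over
$F$. Up to a scalar, they satisfy exactly one $F$-linear relation
$\sum c_iv_i=0$. The determinant of the three forms $\ell_{v_i}$ is a nonzero
multiple of $\sum c_i\phi(v_i)$, whose $\phi_1$-part is
$\phi_1\cdot\sum c_iv_i^{(1)}$. The relations among the $v_i^{(1)}$ are the
multiples of $(c_i^q)$. If $\sum c_iv_i^{(1)}$ were zero, then $(c_i)$ would
be proportional to $(c_i^q)$, hence to a vector in $\F_q^3$. This is excluded.
\end{proof}

Thus the arrangements $\A_\phi$ with $\phi\in\Omega$ form an irreducible
family with constant lattice. Each has
$$d_0=1+r_0+q^{2h-1}\ \mbox{ lines},\qquad\mbox{where }\
r_0=q+q^2+\cdots+q^{2h-2}.$$
Note that $d_0>2r_0$.

\begin{defn}
Suppose $\phi_1\ne0$. Let $\Gamma_\phi$ be the directed graph on
$\{0,\ldots,h-1\}$ with an arrow from $i$ to $i+j$ (mod $h$) whenever
$\phi_j\ne0$. The \emph{weight} of a simple directed path from $0$ to $h-1$ is
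the sum of $q^i$ over its interior vertices $i$. Let $w(\phi)$ be the least
weight of such a path.
\end{defn}

The path of least weight is unique. Indeed, the weight determines the set of
vertices. If two different paths had the same vertices, then where they first
diverge, the arrow used by the second would be a shortcut for the first.

\begin{thm}\label{thm:path}
If $\phi\in\Omega$ and $\phi_1\ne0$, then $D(\A_\phi)$ contains a primitive
derivation of degree $r_0-w(\phi)$. Consequently
$$r(\A_\phi)=r_0-w(\phi).$$
\end{thm}
\begin{proof}
We work in the affine plane $z=1$. Choose an $\F_q$-basis $v_1,\ldots,v_n$ of
$V$. For $u\in k^2$ put
$$\Delta(u)=\det\begin{pmatrix}
u\cdot v_1&\cdots&u\cdot v_n\\
\ell_{v_1}&\cdots&\ell_{v_n}\\
\ell_{v_1}^q&\cdots&\ell_{v_n}^q\\
\vdots&&\vdots\\
\ell_{v_1}^{q^{n-2}}&\cdots&\ell_{v_n}^{q^{n-2}}
\end{pmatrix}.$$
A change of basis multiplies $\Delta$ by an element of $\F_q^*$. Since
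$\Delta$ is linear in $u$, we have $\Delta(u)=[u,\Theta]$ for some
$\Theta=(A,B)\in k[x,y]^2$. Let $\theta=A\partial_x+B\partial_y$.

\smallskip\noindent\emph{Step 1: restriction to a line.}
Fix $v=(a,b)\ne0$ and take $v_1=v$. On $H_v$, all entries of the first column
vanish except the top one. The complementary minor is a Moore determinant. By
Moore's formula \cite{moo} it is a nonzero constant times the product of the
nontrivial $\F_q$-linear combinations of $\ell_{v_2},\ldots,\ell_{v_n}$, taken
up to scalars. Thus
\begin{equation}\label{eq:moore}
\Delta(u)|_{H_v}=c\,(u\cdot v)\prod_{v'}\ell_{v'}|_{H_v},\qquad c\in k^*,
\end{equation}
where $v'$ runs over representatives of the one-dimensional $\F_q$-subspaces
of $V/\F_qv$. For $u=(b,-a)$ we have $\Delta(u)=\theta(\ell_v)$ and
$u\cdot v=0$. So $\theta$ is tangent to $H_v$.

By Lemma~\ref{lem:lattice}, the factors in \eqref{eq:moore} with $v'\in Fv$
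are nonzero constants, and the others have distinct zeros. Hence
$\Theta|_{H_v}$ is a nonzero constant vector times a polynomial whose zeros
are simple and are exactly the affine intersection points on $H_v$.

\smallskip\noindent\emph{Step 2: the leading term.}
By linear independence of the automorphisms of $F$,
$$\operatorname{Hom}_{\F_q}(V,k)=\bigoplus_{j\in\mathbb Z/h}W_j,\qquad
W_j=\{v\mapsto u\cdot v^{(j)}\mid u\in k^2\}\simeq k^2.$$
Regard the rows of the matrix as elements of this space, with coefficients in
$k[x,y]$. The top row is $u\in W_0$. For $0\le i\le2h-2$, the row
$v\mapsto\ell_v^{q^i}$, which we call row $i$, has components
$$\xi^{(i)}\in W_i\qquad\mbox{and}\qquad
\phi_j^{(i)}\in W_{i+j}\quad(1\le j\le h-1).$$
Expand $\Delta(u)$ by choosing one nonzero component in each row. A term
vanishes unless each $W_j$ receives exactly two rows. In that case it is a
nonzero constant times the product of the $h$ resulting $2\times2$
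determinants.

Say that row $i$ \emph{moves} if we choose some $\phi_j^{(i)}$, and record
this as the arrow from $i$ to $i+j$ (mod $h$) in $\Gamma_\phi$. If $I$ is the
set of rows which move, the term is homogeneous in $x,y$ of degree
$$1+r_0-\sum_{i\in I}q^i.$$
When no row moves, $W_0$ receives three rows: the top row and rows $0$ and
$h$. The space $W_{h-1}$ receives only row $h-1$, and each other $W_i$
receives rows $i$ and $i+h$. So in a nonzero term, outdegree minus indegree is
$1$ at the vertex $0$, is $-1$ at $h-1$, and is zero elsewhere. The recorded
arrows therefore contain a simple path from $0$ to $h-1$, and
$$\sum_{i\in I}q^i\ \ge\ 1+w(\phi).$$
Equality holds for exactly one term. Its arrows form the path of least weight,
and the arrow leaving a vertex $i$ comes from row $i$, not from row $i+h$.

In this term the factor from $W_0$ is $[u,\xi^{(h)}]$. Every other factor has
the form $[\xi^{(i)},\xi^{(i+h)}]$, or $[\phi_j^{(i)},\xi^{(i')}]$ with
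$\phi_j\ne0$. All of these are nonzero polynomials. So $\Theta$ has degree
$r=r_0-w(\phi)$, and its part of top degree is
\begin{equation}\label{eq:top}
G(x,y)\,\bigl(x^{q^h},y^{q^h}\bigr),\qquad G\ne0.
\end{equation}

\smallskip\noindent\emph{Step 3: primitivity.}
Suppose $g$ is an irreducible common factor of $A$ and $B$. By Step 1 it
defines no line of $\A_\phi$. So $\theta/g$ is still tangent to every line,
and it vanishes at every affine intersection point. The zeros of
$\Theta|_{H_v}$ are simple and lie at these points. Hence $g$ has no zero on
the affine line $H_v$, and is constant there. The lines $H_v$ and $H_{v'}$
meet in the affine plane whenever $Fv\ne Fv'$, so all these constants equal
one value $\gamma$. Then $g-\gamma$ vanishes on $d_0>\deg g$ lines. Thus $g$
is constant, a contradiction.

Now homogenize $A$ and $B$ to degree $r$. The minors of $\theta_E,\theta$ are,
up to sign, $zA$, $zB$ and $xB-yA$. Their only possible common prime factor is
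$z$, and by \eqref{eq:top} $z$ does not divide $xB-yA$. So $\theta$ is
primitive. Lemma~\ref{lem:std}(1) gives the formula for $r(\A_\phi)$.
\end{proof}

\begin{exm}
Take $h=3$. If $\phi_2\ne0$ there is an arrow from $0$ to $2$, and
$w(\phi)=0$. If $\phi_2=0$ the path must pass through $1$, and $w(\phi)=q$.
The two generic splitting types are
$$(q^4+q^3+q^2+q,\ q^5)\qquad\mbox{and}\qquad(q^4+q^3+q^2,\ q^5+q).$$
For $q=2$ there are $63$ lines, with $9$ points of multiplicity seven and
$588$ triple points. The types are $(30,32)$ and $(28,34)$.
\end{exm}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Take $h=s+1$. We first check that $w$ takes at least $s$ values on $\Omega$.
For each $m$ with $1\le m\le h-1$, Lemma~\ref{lem:lattice} provides
$\phi\in\Omega$ whose nonzero entries are exactly $\phi_1$ and $\phi_m$. If
$m=h-1$ then $w(\phi)=0$, and this is also the value at a general point of
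$\Omega$. If $m<h-1$, the last interior vertex of any path is $h-2$ or
$h-1-m$, and $0,1,\ldots,h-1-m,h-1$ is a path. Therefore
$$q^{h-1-m}\le w(\phi)<q^{h-m},$$
and the $s$ values are distinct.

The hypothesis on $r$ and $d$ forces $r>2p^{2s}$. Let $q$ be the largest power
of $p$ with $2q^{2s}\le r$. Then $q>1$ and $r_0\le r<2(pq)^{2s}$, which gives
$d<q^{2s+1}<d_0$. Put $e=r-r_0$, so that
$$2r_0<d-e<d_0.$$
Fix $d-e$ of the subspaces $\F_qv$, and keep only the corresponding lines of
$\A_\phi$. By Theorem~\ref{thm:path} and Lemma~\ref{lem:std}(1), the least
degree of a derivation is still $r_0-w(\phi)$. Now add $e$ lines one at a
time, each avoiding the intersection points of the lines already present. By
Lemma~\ref{lem:std}(2), the resulting arrangement $\A$ of $d$ lines has
$$r(\A)=r-w(\phi).$$
These arrangements all have the same lattice. They are parametrized by an open
subset of $\Omega\times(\PP^{2\vee})^e$, which maps onto
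$\{\phi\in\Omega\mid\phi_1\ne0\}$. Since $2r<d$, Lemma~\ref{lem:chern}(3)
shows that different values of $w(\phi)$ give different splitting types.
\end{proof}

\section{Terao's conjecture}

Ziegler \cite{zie} used the Frobenius derivation to show that freeness can
depend on the characteristic, and Tsujie's counterexample \cite{tsu} rests on
the same derivation. In the other direction, Yoshinaga \cite{yos} proved
Terao's conjecture for pairs of arrangements of at least $2q-2$ lines which
are both defined over $\F_q$. Theorem~\ref{thm:pos} gives a result with no
hypothesis on the field of definition.

\begin{thm}\label{thm:terao}
Let $\A$ be a free line arrangement over any field, with exponents $(1,a,b)$
satisfying
$$a+b+1\ \ge\ \max\{10a,\ 2a^{4/3}\}.$$
Then every arrangement with the same intersection lattice, over a field of the
same characteristic, is free.
\end{thm}
\begin{proof}
Here $d=a+b+1$ and $r(\A)=a$. Let $\B$ be the other arrangement.
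Theorem~\ref{thm:pos} gives $r(\B)=a$. By Lemma~\ref{lem:mod}, the bundle of
$\B$ has $c_2=ab=a(d-1-a)$. Apply Lemma~\ref{lem:chern}(1).
\end{proof}

Abe \cite{abe} showed that the lattice of a free arrangement forces freeness
when some line has $a+1$ or $b+1$ intersection points. The lattices in
Theorem~\ref{thm:terao} need not have such a line.

\begin{exm}
Let $\A$ consist of the tangent lines to the Hermitian curve
$x^{q+1}+y^{q+1}+z^{q+1}=0$ at its $q^3+1$ points over $\F_{q^2}$. The
intersection points are the $q^2(q^2-q+1)$ rational points off the curve, each
of multiplicity $q+1$. So $c_2(\D)=q^2(q^3-q^2)$. The Frobenius derivation of
degree $q^2$ and Lemmas~\ref{lem:std}(1) and~\ref{lem:chern}(1) show that $\A$
is free with exponents $(1,q^2,q^3-q^2)$. Every line has only $q^2$
intersection points. Theorem~\ref{thm:terao} applies as soon as $q\ge11$.
\end{exm}

The families of \S4 do not contradict Terao's conjecture, because their
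members are not free. To see this, write $[j]=1+q+\cdots+q^{j-1}$ and $Q=q^h$.
The arrangement $\A_\phi$ has $Q+1$ points of multiplicity $[h]$ on $\{z=0\}$.
Each line has $q^{h-1}[h]$ further intersection points, all of multiplicity
$q+1$. Since $[h]^2\ge(q+1)[2h-2]$,
$$c_2(\D)=Q\left(\frac{(Q+1)[h]^2}{q+1}-1\right)>Q^2[2h-2]=r_0(d_0-1-r_0).$$
So the inequality in Lemma~\ref{lem:chern}(1) is strict. By
Lemma~\ref{lem:mod}, it stays strict under the deletions and additions used in
the proof of Theorem~\ref{thm:neg}.

What the families do show is a limit on the method. In positive characteristic,
no proof that the lattice determines the splitting type can lower the exponent
$4/3$ in Theorem~\ref{thm:terao} below $5/4$. We expect that $5/4$ is the true
exponent in Theorem~\ref{thm:pos}, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{abe} T. Abe, \emph{Roots of characteristic polynomials and
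intersection points of line arrangements}, J. Singul. 8 (2014).

\bibitem{ads} T. Abe, A. Dimca, G. Sticlaru, \emph{Addition-deletion results
for the minimal degree of logarithmic derivations of hyperplane arrangements
and maximal Tjurina line arrangements}, J. Algebraic Combin. 54 (2021).

\bibitem{aas} C. Anghel, C. Anghel, R. Stan, \emph{Counterexamples to the
generalized Terao conjecture for 21 lines}, arXiv:2612.11666.

\bibitem{as} C. Anghel, R. Stan, \emph{The generic splitting type and Terao's
conjecture for arrangements of at most twenty lines}, arXiv:2612.47159.

\bibitem{agl} J. Art\'es, B. Gr\"unbaum, J. Llibre, \emph{On the number of
invariant straight lines for polynomial differential systems}, Pacific J.
Math. 184 (1998).

\bibitem{bt} A. Bruen, J. Thas, \emph{Blocking sets}, Geom. Dedicata 6 (1977).

\bibitem{chmn} D. Cook II, B. Harbourne, J. Migliore, U. Nagel, \emph{Line
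arrangements and configurations of points with an unexpected geometric
property}, Compos. Math. 154 (2018).

\bibitem{dp} A. Dimca, P. Pokora, \emph{A generalized Terao Conjecture for
line arrangements}, arXiv:2609.33584.

\bibitem{hk} A. Hefez, S. Kleiman, \emph{Notes on the duality of projective
varieties}, in Geometry Today, Birkh\"auser, 1985.

\bibitem{lun} G. Lunardon, \emph{Normal spreads}, Geom. Dedicata 75 (1999).

\bibitem{moo} E. H. Moore, \emph{A two-fold generalization of Fermat's
theorem}, Bull. Amer. Math. Soc. 2 (1896).

\bibitem{ot} P. Orlik, H. Terao, \emph{Arrangements of Hyperplanes},
Springer, 1992.

\bibitem{per} J. V. Pereira, \emph{Vector fields, invariant varieties and
linear systems}, Ann. Inst. Fourier 51 (2001).

\bibitem{sch} H. Schenck, \emph{Elementary modifications and line
configurations in $\PP^2$}, Comment. Math. Helv. 78 (2003).

\bibitem{szi} P. Sziklai, \emph{The linearity conjecture}, arXiv:2610.30503.

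\bibitem{szo} T. Sz\H{o}nyi, \emph{Blocking sets in Desarguesian affine and
projective planes}, Finite Fields Appl. 3 (1997).

\bibitem{tsu} S. Tsujie, \emph{A counterexample to Terao's conjecture for free
hyperplane arrangements over $\F_{121}$}, arXiv:2611.35004.

\bibitem{yos} M. Yoshinaga, \emph{Free arrangements over finite field}, Proc.
Japan Acad. Ser. A 82 (2006).

\bibitem{zie} G. Ziegler, \emph{Matroid representations and free
arrangements}, Trans. Amer. Math. Soc. 320 (1990).

\end{thebibliography}
\end{document}
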